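\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\pom}{\partial\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
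\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\BV}{BV}

\title[$\eps$-approximators without connectivity]{Elliptic measure and $\eps$-approximators without connectivity or Ahlfors regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\ree$, $n\ge1$, be an open set with the capacity density condition, and let $L$ be any real divergence form elliptic operator with bounded measurable coefficients. We prove that bounded solutions of $Lu=0$ are $\eps$-approximable for all $\eps\in(0,1)$ if and only if they are so for one $\eps\in(0,1)$, if and only if elliptic measure satisfies a packing condition due to Garnett. The Carleson norm of the approximators then grows at most polynomially in $1/\eps$. No Harnack chains, corkscrew points or Ahlfors regularity are assumed.

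In particular, the weak-$A_\infty$ condition implies $\eps$-approximability in every open set with Ahlfors regular boundary. This removes the uniformity hypothesis from a theorem of Bortz, Poggi, Tapiola and Tolsa. We also show that the $L^2$ Carleson measure estimate for bounded solutions yields approximators with the optimal bound $C/\eps$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For an open set $\Omega\subset\ree$, write $\delta=\dist(\cdot,\pom)$. A measure $\mu$ on $\Omega$ is a \emph{Carleson measure} if
\[
\|\mu\|_{\cC}:=\sup_{x\in\pom,\ r>0}r^{-n}|\mu|(B(x,r)\cap\Omega)<\infty .
\]
If $u$ is bounded and harmonic in a half-space, then $|\nabla u|^2\delta\,dX$ is a Carleson measure, but $|\nabla u|\,dX$ need not be. Varopoulos \cite{Var}, Garnett \cite{Ga1} and Dahlberg \cite{Dah} showed that a uniformly small change of $u$ repairs this. Their result later became a tool for the study of elliptic measure \cite{KKPT,HKMP} and of uniform rectifiability \cite{HMM,GMT,AGMT}.

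Let $L=-\dv A\nabla$ be a real, not necessarily symmetric, elliptic operator with bounded measurable coefficients. We say that \emph{bounded solutions are $\eps$-approximable} if there is $C_\eps$ such that, for each bounded solution $u$ of $Lu=0$ in $\Omega$, some $\Phi\in\BV_{\rm loc}(\Omega)$ satisfies
\[
\|u-\Phi\|_\infty\le\eps\|u\|_\infty,\qquad \|D\Phi\|_{\cC}\le C_\eps\|u\|_\infty .
\]

Two results go beyond uniformly rectifiable boundaries. Bortz, Poggi, Tapiola and Tolsa \cite{BPTT} allow every $L$, and require $\Omega$ to be a uniform domain with Ahlfors regular boundary. They prove that $\eps$-approximability for all $\eps$ is equivalent to the $A_\infty$ property of the elliptic measure $\omega=\omega_L$. Garnett \cite{Ga2} requires $L$ to be the Laplacian, and allows every corkscrew domain with the capacity density condition. He proves that $\eps$-approximability is equivalent to the following condition, with $\beta_0$ small.

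\begin{definition}\label{def:G}
We say that \emph{condition (G)} holds if there are $\beta_0\in(0,\frac12]$ and $C_0\ge1$ with the following property. If $x\in\pom$, $r>0$, $X_1,\dots,X_k\in B(x,r)\cap\Omega$, and $E_1,\dots,E_k\subset\pom$ are disjoint Borel sets with $\omega^{X_j}(E_j)\ge1-\beta_0$, then
\[
\sum_j\delta(X_j)^n\le C_0r^n .
\]
\end{definition}

In this paper we construct approximators for every $L$, with the capacity density condition (Definition \ref{def:CDC}) as the only geometric hypothesis.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\ree$, $n\ge1$, be an open set with the capacity density condition, and let $L$ be an elliptic operator for which (G) holds. Then for every bounded solution $u$ and every $\eps\in(0,1)$ there is $\Phi\in C^\infty(\Omega)$ such that
\begin{enumerate}
\item[i)] $\|u-\Phi\|_\infty\le\eps\|u\|_\infty$,
\item[ii)] $\|\nabla\Phi\|_{\cC}\le C\eps^{-p}\|u\|_\infty$,
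\item[iii)] $\delta\,|\nabla\Phi|\le C\eps^{-p}\|u\|_\infty$ in $\Omega$.
\end{enumerate}
The constants $C$ and $p$ depend only on $n$, ellipticity, the capacity density constant, $\beta_0$ and $C_0$.
\end{theorem}

The argument in \cite{BPTT} uses doubling of elliptic measure, the change of pole formula and lower bounds for the Green function. The argument in \cite{Ga2} passes through uniform rectifiability. None of these is available here. We instead shrink the range of $u$ by a fixed factor at each step, by cutting $\Omega$ along a set of controlled perimeter. Condition (G) lets us cut away the places near which $u$ does not approach its maximum, and likewise for its minimum. In the remaining region both extremes are approached near every point, and counting intersections with lines shows that intermediate values are rare there.

For the converse, a single value of $\eps$ suffices, however close to $1$.

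\begin{theorem}\label{thm:converse}
Let $\Omega\subset\ree$, $n\ge1$, be an open set with the capacity density condition. If bounded solutions of $Lu=0$ are $\eps$-approximable for some $\eps\in(0,1)$, then (G) holds.
\end{theorem}

\begin{corollary}
For any elliptic operator in an open set with the capacity density condition, the following are equivalent:
\begin{enumerate}
\item[(a)] condition (G) holds;
\item[(b)] bounded solutions are $\eps$-approximable for some $\eps\in(0,1)$;
\item[(c)] bounded solutions are $\eps$-approximable for all $\eps\in(0,1)$, with $C_\eps\le C\eps^{-p}$ for some $C$ and $p$.
\end{enumerate}
\end{corollary}

When $\pom$ is Ahlfors regular, the weak-$A_\infty$ condition implies (G) (Lemma \ref{lem:weak}). This gives the following.

\begin{corollary}\label{cor:weak}
Let $\Omega\subset\ree$, $n\ge1$, be any open set with $n$-Ahlfors regular boundary, and let $L$ be any elliptic operator with $\omega_L\in\text{weak-}A_\infty(\sigma)$. Then the conclusion of Theorem \ref{thm:main} holds.
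\end{corollary}

Compared with \cite[Theorem 1.1]{BPTT}, Corollary \ref{cor:weak} drops the Harnack chain and corkscrew conditions and weakens $A_\infty$ to weak-$A_\infty$. That theorem also asserts that $\Phi$ has non-tangential limits almost everywhere. In its setting this follows from ii) and iii), as explained at the end of \cite[Section 4]{BPTT}. In ours it can fail, as $u=\operatorname{sgn}x_{n+1}$ in $\ree\setminus\mathbb R^n$ shows.

Our last result concerns the Carleson measure estimate
\begin{equation}\label{eq:CME}
\big\|\,|\nabla u|^2\delta\,\big\|_{\cC}\le C_1\|u\|_\infty^2\qquad\text{for all bounded solutions }u .
\end{equation}

\begin{theorem}\label{thm:CME}
Let $\Omega\subset\ree$, $n\ge1$, be an open set with the capacity density condition, and suppose that $L$ satisfies \eqref{eq:CME}. Then (G) holds, and the function $\Phi$ in Theorem \ref{thm:main} can be chosen so that
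\[
\|\nabla\Phi\|_{\cC}\le\frac C\eps\|u\|_\infty .
\]
Here $C$ depends only on $n$, ellipticity, the capacity density constant and $C_1$.
\end{theorem}

The hypotheses of \cite[Theorem 1.1]{BPTT} imply \eqref{eq:CME} by \cite{CHMT,FP}. So the Carleson constant in that theorem, whose size is not tracked there, can be taken to be $C/\eps$. For harmonic functions in Lipschitz domains this order goes back to \cite{Dah}. It cannot be improved, and Theorem \ref{thm:CME} is false without the capacity density condition (Section \ref{sec:examples}).

For the Laplacian in corkscrew domains, Garnett also deduces \eqref{eq:CME} from (G). We do not prove this implication for general $L$, and the proof of Theorem \ref{thm:main} uses no square function estimate. This matters for Corollary \ref{cor:weak}. Without connectivity, weak-$A_\infty$ is known to give a partial form of \eqref{eq:CME} in corkscrew sets \cite{CHM}, but to our knowledge the full estimate is not known for general $L$; see also the question in \cite[Section 1]{HL}. We do not discuss Varopoulos extensions, which are constructed without any PDE hypothesis in \cite{MZ}.

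Section \ref{sec:prelim} collects notation and standard estimates. Section \ref{sec:setup} contains our two main tools, and Section \ref{sec:main} proves Theorem \ref{thm:main}. Theorems \ref{thm:converse} and \ref{thm:CME} are proved in Sections \ref{sec:converse} and \ref{sec:CME}. Section \ref{sec:examples} gives the examples.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Omega\subset\ree$ is open, $n\ge1$, and $d:=\diam\pom\in(0,\infty]$. Balls denoted by $B(x,r)$ or $B(x_0,r)$ are centered on $\pom$. A constant is \emph{structural} if it depends only on $n$, ellipticity and the constants in the hypotheses of the theorem being proved. The symbols $C$, $c$, $\lesssim$, $\approx$ and $O(1)$ refer to structural constants. Further dependence is shown by subscripts.

\subsection{Capacity density and Ahlfors regularity}

\begin{definition}\label{def:CDC}
$\Omega$ satisfies the \emph{capacity density condition} if there is $c_0>0$ such that
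\[
\operatorname{cap}\big(\overline{B(x,r)}\setminus\Omega,\,B(x,2r)\big)\ge c_0r^{n-1}\qquad(x\in\pom,\ 0<r<d),
\]
where $\operatorname{cap}$ is the variational $2$-capacity.
\end{definition}

We assume this condition everywhere except in Section \ref{sec:noCDC}. Let $\sigma=\mathcal H^n|_{\pom}$. The boundary is \emph{$n$-Ahlfors regular} if $\sigma(B(x,r))\approx r^n$ for $0<r<d$. This implies the capacity density condition, by the comparison of capacity with Hausdorff content \cite[Chapter 2]{HKM}.

\subsection{Families of Whitney cubes}

Fix a Whitney decomposition of $\Omega$ into closed dyadic cubes $I$ with disjoint interiors, such that
\[
4\diam I\le\dist(I,\pom)\le40\diam I
\]
and the side lengths $\ell(I)$ of touching cubes differ by a factor of at most $4$. From now on ``cube'' means Whitney cube. Let $X_I$ be the center of $I$, and let $x_I\in\pom$ be a point nearest to $X_I$. A cube that meets $\overline{B(x,r)}$ has diameter at most $r/4$.

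The \emph{mass} of a family $\cA$ of cubes is $m(\cA)=\sum_{I\in\cA}\ell(I)^n$. If $d<\infty$ and $c>0$, there are $O_c(1)$ cubes of each side length larger than $cd$. Hence
\begin{equation}\label{eq:large}
m\big(\{I:\ I\cap B(x,r)\ne\emptyset,\ \ell(I)\ge cd\}\big)\lesssim_c r^n .
\end{equation}

For $\Lambda\ge1$, two cubes $I,J$ are \emph{$\Lambda$-close} if
\[
\Lambda^{-1}\le\ell(I)/\ell(J)\le\Lambda\quad\text{and}\quad\dist(I,J)\le\Lambda\min(\ell(I),\ell(J)).
\]
Each cube is $\Lambda$-close to $O_\Lambda(1)$ cubes. So the cubes that are $\Lambda$-close to some member of $\cA$ have mass $\lesssim_\Lambda m(\cA)$.

Let $\partial\cA$ be the family of cubes that touch both a cube in $\cA$ and a cube not in $\cA$. (Every cube touches itself.) Define $\partial_\Lambda\cA$ in the same way, with ``are $\Lambda$-close to'' in place of ``touch''. Then $\partial\cA\subset\partial_4\cA$. For either notion, the boundary of a union, intersection or difference of families is contained in the union of their boundaries.

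Let $\cR$ be a finite family and let $u\in W^{1,2}_{\rm loc}(\Omega)$ be continuous. Suppose that $\Psi=u$ on the cubes of a subfamily $\cE$, that $\Psi$ is constant on each other cube of $\cR$, and that $|\Psi-u|\le\eps$. Suppose also that $\Psi$ jumps only across faces of cubes in a family $\cJ$. All jumps are at most $2\eps$, so
\begin{equation}\label{eq:jump}
|D\Psi|\Big(\interior\bigcup\cR\Big)\le\sum_{I\in\cE}\int_I|\nabla u|+C\eps\,m(\cJ).
\end{equation}

\subsection{Elliptic PDE estimates}

We extend $A$ by the identity outside $\Omega$. We use freely the maximum principle, Caccioppoli's inequality, local boundedness, interior H\"older continuity, and the Harnack and weak Harnack inequalities \cite[Chapter 8]{GT}.

Every point of $\pom$ is Wiener regular. We write $\omega^X$ for elliptic measure on $\pom$, and $\omega^X(B)$ for $\omega^X(B\cap\pom)$. If $\Omega$ is unbounded, $\omega^X(E)$ is the increasing limit of the elliptic measures of $E\cap\{|Y|<R\}$ in $\Omega\cap\{|Y|<R\}$. In all cases $\omega^X(\pom)\le1$, and $X\mapsto\omega^X(E)$ is a solution. The next lemma is the standard boundary estimate under the capacity density condition; see \cite[Chapter 6]{HKM}.

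\begin{lemma}\label{lem:decay}
There are $C$ and $\alpha\in(0,1)$, depending only on $n$, $c_0$ and ellipticity, with the following property. Let $0<r<d$, and let $w\ge0$ be a bounded continuous subsolution in $\Omega\cap B(x,r)$ that tends to $0$ on $\pom\cap B(x,r)$. Then
\[
w(Y)\le C(|Y-x|/r)^\alpha\sup w .
\]
In particular, $\omega^Y(B(x,r))\ge1-C(|Y-x|/r)^\alpha$.
\end{lemma}

We take $\alpha$ so small that it is also an interior H\"older exponent.

An open set $O\Subset\Omega$ is \emph{admissible} if it has an exterior cone at each boundary point. Its elliptic measure $\omega_O^X$ is a probability measure on $\partial O$, and $u(X)=\int u\,d\omega^X_O$ for all solutions $u$ in $\Omega$.

\begin{remark}\label{rem:G}
Let $X_j,E_j$ be as in Definition \ref{def:G}. If $X_j\in I$, then $\omega^{X_I}(E_j)\gtrsim1$ by Harnack's inequality. So each cube contains $O(1)$ of the points $X_j$. By \eqref{eq:large}, when verifying (G) we may therefore assume that $\delta(X_j)<cd$ for all $j$.
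\end{remark}

Suppose that $\pom$ is Ahlfors regular. We write $\omega\in\text{weak-}A_\infty(\sigma)$ if there are $C,s>0$ such that
\[
\omega^Y(E)\le C\big(\sigma(E)/\sigma(B)\big)^s\,\omega^Y(2B)
\]
for all $B=B(x,r)$ with $r<d/4$, all Borel sets $E\subset B\cap\pom$ and all $Y\in\Omega\setminus4B$.

\begin{lemma}\label{lem:weak}
If $\pom$ is Ahlfors regular and $\omega\in\text{weak-}A_\infty(\sigma)$, then (G) holds with $\beta_0=\frac12$.
\end{lemma}

\begin{proof}
By Remark \ref{rem:G} and Lemma \ref{lem:decay}, we may assume that $\omega^{X_j}(E_j\cap B_j)\ge\frac14$, where $B_j=B(X_j,C\delta(X_j))$. Cover $B_j\cap\pom$ by $O(1)$ balls $B$ of radius $\delta(X_j)/5$ centered on $\pom$. One of them satisfies $\omega^{X_j}(E_j\cap B)\gtrsim1$, and $X_j\notin4B$. Hence $\sigma(E_j\cap B(x,Cr))\gtrsim\delta(X_j)^n$. Now sum over $j$.
\end{proof}

\section{Set-up for Theorem \ref{thm:main}}\label{sec:setup}

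In this section and the next we assume (G). Put $\theta=\beta_0/5$ and
\[
B_I=B(x_I,M\ell(I)),\qquad h_I(X)=\omega^X(B_I).
\]
Here $M\ge10$ is a structural constant, so large that $2I\subset\frac1{10}B_I$ and that, for the ball $B_I$, the factor $C(|Y-x|/r)^\alpha$ in Lemma \ref{lem:decay} is at most $\theta$ on $2I$.

Call $I$ \emph{small} if $M\ell(I)<d$. If $I$ is small, $O$ is admissible and $X\in O$, then
\begin{equation}\label{eq:hit}
h_I\ge1-\theta\ \text{ on }2I,\qquad\text{and hence}\qquad\omega_O^X(I)\le2h_I(X).
\end{equation}
If in addition $X_I\in O\subset B_I$, then
\begin{equation}\label{eq:escape}
\omega_O^{X_I}(\partial B_I)\le\theta .
\end{equation}
This follows from Lemma \ref{lem:decay}, applied to $Y\mapsto\omega^Y_O(\partial B_I)$ extended by zero.

\subsection{Good radii and tents}

\begin{lemma}\label{lem:count}
Let $x\in\pom$ and $r>0$.
\begin{enumerate}
\item[(a)] A family of small cubes $I$ that meet $B(x,r)$ and have disjoint balls $B_I$ has mass $\lesssim r^n$.
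\item[(b)] The cubes of any one side length that meet $B(x,r)$ have mass $\lesssim r^n$.
\item[(c)] There is $\rho\in[r,2r]$, called a \emph{good radius}, such that for all $\Lambda\ge1$ and $\eta\in(0,1]$,
\[
m\big(\{I:\ \ell(I)\le\eta r,\ \dist(I,\partial B(x,\rho))\le\Lambda\ell(I)\}\big)\lesssim_\Lambda\eta^{1/2}r^n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply (G) to the points $X_I$ and the sets $B_I\cap\pom$. For small cubes, (b) follows from (a) by passing to a maximal subfamily with disjoint balls $B_I$. For other cubes it follows from \eqref{eq:large}.

For (c), let
\[
W(\rho)=\sum_{I\cap B(x,4r)\neq\emptyset}\ell(I)^{n-1/2}\Big(1+\frac{\dist(I,\partial B(x,\rho))}{\ell(I)}\Big)^{-2}.
\]
By (b), $\int_r^{2r}W\lesssim\sum\ell(I)^{n+1/2}\lesssim r^{n+1/2}$. Choose $\rho$ with $W(\rho)\lesssim r^{n-1/2}$. The cubes in (c) that meet $B(x,4r)$ have mass at most $(1+\Lambda)^2(\eta r)^{1/2}W(\rho)$. The others have $\ell(I)\ge2r/\Lambda$. There are $O_\Lambda(1)$ of those, and none unless $\eta\ge2/\Lambda$.
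\end{proof}

For $s>0$ and a good radius $\rho\in[r,2r]$, let
\[
\cR(x,r,s)=\{I:\ I\cap B(x,\rho)\ne\emptyset,\ \ell(I)\ge s\}.
\]
This is a finite family of cubes contained in $B(x,3r)$. A cube $I$ in its boundary either has $\ell(I)\approx s$ or lies within $C\ell(I)$ of $\partial B(x,\rho)$. By (b) and (c),
\begin{equation}\label{eq:R0}
m(\partial\cR(x,r,s))\lesssim r^n\qquad\text{uniformly in }s.
\end{equation}

For each cube $I$, fix good radii $\rho_I\in[10M\ell(I),20M\ell(I)]$ and $\hat\rho_I\in[100M\ell(I),200M\ell(I)]$ for the center $x_I$. Define the \emph{tent} $\cT(I)$ and the closed ball $\widehat B_I$ by
\[
\cT(I)=\{J:\ \ell(J)\le\ell(I),\ J\cap B(x_I,\rho_I)\ne\emptyset\},\qquad\widehat B_I=\overline{B(x_I,\hat\rho_I)} .
\]
The triangle inequality gives
\begin{gather}
\ell(J)\le\ell(I)\ \text{ and }\ 2B_J\cap2B_I\ne\emptyset\quad\Longrightarrow\quad J\in\cT(I),\label{eq:T1}\\
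J\in\cT(I)\quad\Longrightarrow\quad2B_J\subset23B_I.\label{eq:T2}
\end{gather}
Only $O_\Lambda(1)$ cubes $J\in\partial_\Lambda\cT(I)$ have $\ell(J)>\ell(I)/\Lambda$, and these have $\ell(J)\le\Lambda\ell(I)$. All the others lie within $C_\Lambda\ell(J)$ of $\partial B(x_I,\rho_I)$. Therefore
\begin{equation}\label{eq:T3}
m(\partial_\Lambda\cT(I))\lesssim_\Lambda\ell(I)^n .
\end{equation}

\subsection{Enclosing a family of cubes}

The next proposition is used for both Theorem \ref{thm:main} and Theorem \ref{thm:CME}. It encloses a given family in one that has small boundary and stays close to a given open set. Stopping at high and low density, in order to produce almost mutually singular elliptic measures, is an idea from \cite{GMT}.

\begin{proposition}\label{prop:key}
There is a structural constant $\Lambda_0$ with the following property. Let $D\subset\Omega$ be open, and let a number $a_I\ge0$ be given for each cube $I$. Let $\cF$ be a finite family of cubes that meet $D$ and are contained in $B(x_0,r)$, where $r<d/M^2$. Suppose that
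\begin{equation}\label{eq:hyp}
\omega_O^{X_P}(\partial O\setminus D)\le\theta+\sum_{I\cap\overline O\ne\emptyset}a_Ih_I(X_P)
\end{equation}
for every $P\in\cF$ and every admissible $O$ with $\interior P\subset O\subset B_P$. Then there is a family $\cU\supset\cF$ such that
\begin{enumerate}
\item[(a)] every cube of $\cU$ is $\Lambda_0$-close to a cube that meets $D$;
\item[(b)] $m(\partial_\Lambda\cU)\lesssim_\Lambda r^n+\sum_Ia_I\ell(I)^n$ for every $\Lambda\ge1$.
\end{enumerate}
\end{proposition}

The restriction on $r$ ensures that every cube meeting $\overline{B_P}$, $P\in\cF$, is small.

\begin{proof}
Let $K=2(4C_0+1)(25M)^n$. A structural constant $\eta\in(0,1)$ will be fixed in Step 3. Call a cube $Z$ \emph{thin} if no cube of side length at least $\eta\ell(Z)$ meets both $D$ and $\widehat B_Z$. A cube that is not thin is $\Lambda_0$-close to a cube meeting $D$, with $\Lambda_0=201M/\eta$.

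\smallskip
\emph{Step 1: construction of $\cU$.} Let $P\in\cF$. Go through the thin cubes $Z\in\cT(P)$ in order of nonincreasing size, and keep $Z$ if $B_Z$ is disjoint from the balls of the cubes already kept. Call the resulting family $\cZ_P$. By Lemma \ref{lem:count}(a),
\begin{equation}\label{eq:Z}
m(\cZ_P)\lesssim\ell(P)^n,
\end{equation}
with a constant independent of $\eta$. Put
\[
\cU_P=\cT(P)\setminus\bigcup_{Z\in\cZ_P}\cT(Z).
\]
By \eqref{eq:T1}, $\cU_P$ contains no thin cube. By \eqref{eq:T3} and \eqref{eq:Z}, $m(\partial_\Lambda\cU_P)\lesssim_\Lambda\ell(P)^n$. If $Z\in\cZ_P$, then $P\cap\widehat B_Z=\emptyset$, because $P$ meets $D$ and $\ell(P)\ge\ell(Z)$. So $P\in\cU_P$ by \eqref{eq:T2}.

Now go through $\cF$ in order of nonincreasing size. Declare $P$ a \emph{pole} if it does not belong to $\cU_{P_0}$ for any earlier pole $P_0$. Let $\cU$ be the union of the families $\cU_P$ over all poles. Then $\cU\supset\cF$ and (a) holds. For (b), it suffices to prove that
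\begin{equation}\label{eq:poles}
m(\{\text{poles}\})\lesssim r^n+\sum_Ia_I\ell(I)^n .
\end{equation}
By \eqref{eq:T1} and \eqref{eq:T2}, the poles have the following property.
\begin{enumerate}
\item[$(*)$] If $P'$ is a later pole than $P$ and $2B_{P'}\cap2B_P\ne\emptyset$, then some $Z\in\cZ_P$ satisfies $\ell(P')\le\ell(Z)$ and $2B_{P'}\subset23B_Z$.
\end{enumerate}

\smallskip
\emph{Step 2: disjoint open sets for the poles.} Let $P$ be a pole. Call a cube $J$ meeting $\overline{B_P}$ \emph{heavy for $P$} if
\[
\omega^{X_P}(5B_J)>K\big(\ell(J)/\ell(P)\big)^n .
\]
Call $J$ \emph{tiny} if it is smaller than every cube of $\cF$. In both cases $\ell(J)\le\ell(P)/2$.

Let $O_P$ be what remains of $B_P\cap\Omega$ after removing the cubes that are heavy for $P$, the tiny cubes, and the balls $\widehat B_Z$, $Z\in\cZ_P$. It lies in a finite union of cubes, which meets only finitely many of the removed sets. Thus $O_P$ is admissible, and $\interior P\subset O_P\subset B_P$.

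A cube $I$ that meets $\overline{O_P}$ touches a cube $J$ that meets $O_P$. This $J$ is not heavy, and $B_I\subset5B_J$. Hence
\begin{equation}\label{eq:light}
h_I(X_P)\le4^nK\big(\ell(I)/\ell(P)\big)^n\qquad\text{if }I\cap\overline{O_P}\neq\emptyset .
\end{equation}
Such a cube $I$ is contained in $2B_P$. If it also met $\overline{O_{P'}}$ for a later pole $P'$, then $(*)$ would give $I\subset23B_Z$ for some $Z\in\cZ_P$. But this ball misses $\overline{O_P}$. So each cube meets at most one of the sets $\overline{O_P}$.

Let $\cN$ be the family of poles $P$ with
\[
\sum_{I\cap\overline{O_P}\ne\emptyset}a_Ih_I(X_P)\le\theta .
\]
By \eqref{eq:light} and the last paragraph, the other poles have mass at most $4^nK\theta^{-1}\sum_Ia_I\ell(I)^n$. It remains to show that $m(\cN)\le4C_0r^n$.

\smallskip
\emph{Step 3: sets that carry elliptic measure.} Let $P\in\cN$ and $\nu=\omega^{X_P}_{O_P}$. By \eqref{eq:hyp} and \eqref{eq:escape},
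\[
\nu(\partial O_P\setminus D)\le2\theta,\qquad\nu(\partial B_P)\le\theta .
\]
For $Z\in\cZ_P$, the set $D\cap\partial\widehat B_Z$ meets only cubes of side length less than $\eta\ell(Z)$. By \eqref{eq:hit}, \eqref{eq:light}, Lemma \ref{lem:count}(c) and \eqref{eq:Z},
\[
\sum_{Z\in\cZ_P}\nu(D\cap\partial\widehat B_Z)\le CK\eta^{1/2}\,\frac{m(\cZ_P)}{\ell(P)^n}\le C'K\eta^{1/2},
\]
where $C'$ does not depend on $\eta$. We fix $\eta$ so that $C'K\eta^{1/2}\le\theta$.

The rest of $\partial O_P$ has $\nu$-measure at least $1-4\theta$ and lies in heavy or tiny cubes. Let
\[
E_P=\pom\cap\bigcup\{B_J:\ J\text{ is heavy for $P$ or tiny, and }J\cap\partial O_P\ne\emptyset\}.
\]
Then $E_P\subset2B_P$. By \eqref{eq:hit}, $\omega^Y(E_P)\ge1-\theta$ for $Y$ in any of these cubes $J$. Integrating against $\nu$ gives
\begin{equation}\label{eq:EP}
\omega^{X_P}(E_P)\ge(1-\theta)(1-4\theta)\ge1-\beta_0 .
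\end{equation}

Suppose that $E_P$ meets $E_{P'}$ for a later pole $P'\in\cN$, and take $Z$ from $(*)$. One of the balls $B_J$ defining $E_P$ meets $2B_{P'}\subset23B_Z$. It also contains a point of $\partial O_P$, which lies outside $100B_Z$. Hence $\ell(J)\ge38\ell(Z)\ge38\ell(P')$. So $J$ is not tiny, $J$ is heavy for $P$, and $P'\subset5B_J$.

By the $5r$-covering lemma there are heavy cubes $J_i$ with disjoint balls $5B_{J_i}$, such that each ball $5B_J$ with $J$ heavy lies in some $25B_{J_i}$. Since $\omega^{X_P}(\pom)\le1$, we have $\sum_i\ell(J_i)^n\le\ell(P)^n/K$. We have shown:
\begin{enumerate}
\item[$(**)$] For each $P\in\cN$ there are balls centered on $\pom$, with radii $r_i$ satisfying $\sum_ir_i^n\le(25M)^n\ell(P)^n/K$, such that every later $P'\in\cN$ with $E_{P'}\cap E_P\ne\emptyset$ lies in one of them.
\end{enumerate}

\smallskip
\emph{Step 4: packing.} For a finite family $\cA$ put
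\[
\|\cA\|=\sup_{x\in\pom,\ t>0}t^{-n}\,m(\{I\in\cA:\ I\subset B(x,t)\}).
\]
Suppose that $\|\cN\|>4C_0$, and let $\cN'$ be a minimal subfamily with $\|\cN'\|>4C_0$. A single cube has norm at most $1$, so $\|\cN'\|\le4C_0+1$. Choose $B(x,t)$ such that the family $\cN''$ of cubes of $\cN'$ contained in it has $m(\cN'')>4C_0t^n$.

Delete from $\cN''$ every $P'$ for which $E_{P'}$ meets $E_P$ for some earlier $P\in\cN''$. By $(**)$, the deleted mass is at most
\[
(4C_0+1)(25M)^nK^{-1}m(\cN'')=\tfrac12m(\cN'').
\]
The remaining cubes have mass greater than $2C_0t^n$, and their sets $E_P$ are disjoint. By \eqref{eq:EP}, this contradicts (G). Hence $\|\cN\|\le4C_0$, and \eqref{eq:poles} follows.
\end{proof}

\subsection{Pinched cubes}

Our second tool is purely geometric. It is a discrete form of the line counting used to bound non-monotonicity in \cite{CKN}; see also \cite{FOR}. The way we apply it resembles the weak convexity conditions of \cite{DS}.

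Let $\cA$ be a finite family. A cube $Q\in\cA$ is \emph{$\Lambda$-pinched in $\cA$} if there is a spherical cap $\Theta_Q\subset\mathbb S^n$ of radius $1/\Lambda$ with the following property. For every line $l$ that meets $Q$ and has direction in $\Theta_Q$, the component of $l\cap\bigcup\cA$ containing $l\cap Q$ has length at most $\Lambda\ell(Q)$.

\begin{lemma}\label{lem:pinched}
The cubes that are $\Lambda$-pinched in $\cA$ have mass $\lesssim_\Lambda m(\partial\cA)$.
\end{lemma}

\begin{proof}
For a line $l$ with direction $e$, let $N(l)$ be the number of pinched cubes $Q$ such that $e\in\Theta_Q$ and $l$ meets $\frac12Q$. For such a $Q$, the component containing $l\cap Q$ has length between $\ell(Q)/2$ and $\Lambda\ell(Q)$. So each component of $l\cap\bigcup\cA$ accounts for $O_\Lambda(1)$ of these cubes.

An endpoint of a component lies in a cube of $\cA\cap\partial\cA$. By convexity, that cube meets no other component. Thus
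\[
N(l)\lesssim_\Lambda\#\{I\in\partial\cA:\ I\cap l\ne\emptyset\}.
\]
Integrate over the lines $l=y+\mathbb Re$, with $y\in e^\perp$ and $e\in\mathbb S^n$. Each pinched $Q$ contributes $\gtrsim_\Lambda\ell(Q)^n$ to the left side, and each $I\in\partial\cA$ contributes $\lesssim\ell(I)^n$ to the right side.
\end{proof}

\section{Existence of $\eps$-approximators: proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Reducing the oscillation}

The following lemma is the main step.

\begin{lemma}\label{lem:step}
There is a structural constant $\kappa\in(0,1)$ with the following property. Let $\cR$ be a finite family of cubes contained in $B(x_0,r)$, where $r<d/M^2$. Let $u$ be a solution in $\Omega$ with $0\le u\le1$ on $\bigcup\cR$. Then $\cR\setminus\partial\cR$ is the disjoint union of two families $\cR^+$ and $\cR^-$ such that
\[
u\ge\kappa\ \text{ on }\bigcup\cR^+,\qquad u\le1-\kappa\ \text{ on }\bigcup\cR^-,\qquad m(\partial\cR^\pm)\lesssim r^n+m(\partial\cR).
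\]
\end{lemma}

\begin{proof}
Write $\Sigma=r^n+m(\partial\cR)$, $\cR^\circ=\cR\setminus\partial\cR$, $U=\interior\bigcup\cR$ and $u_I=u(X_I)$. Every cube of $\partial\cR^\circ$ touches a cube of $\partial\cR$, so $m(\partial\cR^\circ)\lesssim\Sigma$. All neighbors of a cube in $\cR^\circ$ belong to $\cR$. Harnack's inequality therefore gives a structural $H\ge2$ such that
\begin{equation}\label{eq:harnack}
\sup_{I\cup J}v\le H\inf_{I\cup J}v\qquad\text{for }v\in\{u,1-u\}\text{ and touching }I,J\in\cR^\circ .
\end{equation}
We will choose a large integer $N$, and then a small $\lambda>0$. No implicit constant below depends on $N$ or $\lambda$.

\smallskip
\emph{Step 1: enclosing the extreme values.} Let
\[
D^-=U\cap\{u<\lambda\},\qquad\cF^-=\{I\in\cR:\ u_I\le\theta\lambda\}.
\]
Put $a_I=2$ for $I\in\partial\cR$ and $a_I=0$ otherwise. To verify \eqref{eq:hyp}, we compare in $O\cap U$ the two solutions
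\[
v(X)=\omega_O^X(\partial O\setminus D^-),\qquad w=\frac u\lambda+\sum_{I\cap\overline O\ne\emptyset}a_Ih_I\ \ge0.
\]
A point of $\partial U\cap\overline O$ lies in a cube of $\partial\cR$, so $w\ge1$ there by \eqref{eq:hit}. At a point of $U\cap\partial O$ outside $D^-$ we have $u\ge\lambda$, so again $w\ge1$. At a point of $\partial O\cap D^-$, $v$ tends to $0$. Hence $v\le w$, and evaluating at $X_P$ gives \eqref{eq:hyp}.

Let $\cU^-\supset\cF^-$ be the family given by Proposition \ref{prop:key}. Define $D^+$, $\cF^+$ and $\cU^+$ in the same way with $1-u$ in place of $u$. Put $\cU=\cU^+\cap\cU^-$ and $\cS=\cU\cap\cR^\circ$. Then
\[
m(\partial_\Lambda\cU^\pm)+m(\partial_\Lambda\cU)\lesssim_\Lambda\Sigma,\qquad m(\partial\cS)\lesssim\Sigma .
\]

\smallskip
\emph{Step 2: choosing a level.} Let
\[
\cM=\{I\in\cS:\ H^{-N}\le u_I\le1-H^{-N}\}.
\]
For $2\le k\le N-1$, the families $\cL_k=\{I\in\cS:\ H^{-k-1}\le u_I<H^{-k+1}\}$ are contained in $\cM$, and each cube lies in at most two of them. Fix $k$ with $m(\cL_k)\le2m(\cM)/(N-2)$, and set
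\[
\cS^+=\{I\in\cS:\ u_I\ge H^{-k}\},\qquad\cS^-=\cS\setminus\cS^+ .
\]
By \eqref{eq:harnack}, $\partial\cS^\pm\subset\partial\cS\cup\cL_k$. Thus
\begin{equation}\label{eq:level}
m(\partial\cS^+)+m(\partial\cS^-)\le C\Sigma+\frac{4}{N-2}\,m(\cM).
\end{equation}

\smallskip
\emph{Step 3: intermediate values produce pinched cubes.} We claim that, if $\lambda$ is small enough depending on $N$, then
\begin{equation}\label{eq:middle}
m(\cM)\lesssim\Sigma+m(\partial\cS^+)+m(\partial\cS^-).
\end{equation}
Let $\tau=c\Lambda_0^{-2}$, where $c$ is a small dimensional constant. Let $\Lambda$ be large, depending only on $n$ and $\Lambda_0$. Discard the cubes of $\cM$ that belong to $\partial_\Lambda\cU$ or are $\Lambda$-close to a cube of $\partial\cR$. Their mass is $\lesssim\Sigma$.

Let $I$ be a remaining cube. Every cube $\Lambda$-close to $I$ belongs to $\cU\setminus\partial\cR$. If such a cube meets $D^\pm$, then it belongs to $\cR$, and hence to $\cS$. By \eqref{eq:harnack} it belongs to $\cS^\pm$, with the same sign, provided that $H\lambda<H^{-N}$.

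Suppose that $I\in\cS^-$. Since $I\in\cU^-$, some cube $J$ that is $\Lambda_0$-close to $I$ meets $D^-$. Thus $J\in\cS^-$. Let $\gamma$ be the segment from $X_I$ to $X_J$. Its length is at most $C\Lambda_0\ell(I)$.

Assume first that $\delta\ge\tau\ell(I)$ on $\gamma$. Then $\gamma\subset\Omega$, and $\gamma$ meets at most $N_1=N_1(n,\Lambda_0)$ cubes, all $\Lambda$-close to $I$. None of them is in $\partial\cR$, and they form a connected chain containing $I$. So they all belong to $\cR^\circ$, and \eqref{eq:harnack} gives $u_I\le H^{N_1}\lambda$. We choose
\[
\lambda=H^{-N-N_1-1},
\]
and this contradicts $I\in\cM$.

Hence there is a first point $Y$ on $\gamma$ with $\delta(Y)=\tau\ell(I)$, and $Y\in\Omega$. A cube containing $Y$ has side length $\approx\tau\ell(I)$. It is $\Lambda$-close to $I$, so it belongs to $\cU^+$. It is therefore $\Lambda_0$-close to a cube $Q$ that meets $D^+$. This $Q$ is also $\Lambda$-close to $I$, so $Q\in\cS^+$. By the choice of $\tau$,
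\[
Q\subset B(Y,C\Lambda_0\tau\ell(I))\subset B\big(Y,\ell(I)/(8\Lambda_0)\big).
\]

Write $X_I=Y-t_1e_0$ and $X_J=Y+t_2e_0$, with $|e_0|=1$ and $t_1,t_2\ge0$. Recall that $\ell(J)\ge\ell(I)/\Lambda_0$. For every $X\in Q$ and every unit vector $e$ with $|e-e_0|\le c\Lambda_0^{-2}$, we get
\[
X-t_1e\in\interior I,\qquad X+t_2e\in\interior J .
\]
These two points lie outside $\bigcup\cS^+$, and $t_1+t_2\le\Lambda\ell(Q)$. So $Q$ is $\Lambda$-pinched in $\cS^+$.

If $I\in\cS^+$, exchange the signs and replace $u$ by $1-u$. This gives a cube that is $\Lambda$-close to $I$ and $\Lambda$-pinched in $\cS^-$. Now \eqref{eq:middle} follows from Lemma \ref{lem:pinched}.

\smallskip
\emph{Step 4: conclusion.} The constant in \eqref{eq:middle} does not depend on $N$, and all masses are finite. For a large structural $N$, \eqref{eq:level} and \eqref{eq:middle} therefore give $m(\partial\cS^\pm)\lesssim\Sigma$. Set
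\[
\cR^+=(\cR^\circ\setminus\cU^-)\cup\cS^+,\qquad\cR^-=\cR^\circ\setminus\cR^+\subset(\cR^\circ\setminus\cU^+)\cup\cS^- .
\]
Then $m(\partial\cR^\pm)\lesssim\Sigma$. Since $\cF^\pm\subset\cU^\pm$, we have $u_I\ge\theta\lambda$ for $I\in\cR^+$ and $1-u_I\ge\theta\lambda$ for $I\in\cR^-$. By \eqref{eq:harnack}, the lemma holds with $\kappa=\theta\lambda/H$.
\end{proof}

\subsection{From local to global approximators}

Put $r_*=d/(3M^2)$.

\begin{lemma}\label{lem:global}
Let $u$ be a solution with $|u|\le1$, and let $\eps\in(0,1)$ and $\Gamma\ge1$. Suppose that for each family $\cR=\cR(x,r,s)$ with $r<r_*$ there is a function $\Psi$ on $\interior\bigcup\cR$ with $|\Psi-u|\le\eps$ and total variation at most $\Gamma r^n$. Then there is $\Phi\in C^\infty(\Omega)$ with
\[
|\Phi-u|\le2\eps,\qquad\|\nabla\Phi\|_{\cC}\lesssim\Gamma,\qquad\delta\,|\nabla\Phi|\lesssim\eps^{1-1/\alpha}.
\]
\end{lemma}

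\begin{proof}
Exhaust $\Omega$ by open sets $U_j\Subset\Omega$. Let $\Phi_j$ minimize $|D\Phi|(U_j)$ among the functions $\Phi\in\BV(U_j)$ with $|\Phi-u|\le\eps$. A minimizer exists by compactness and lower semicontinuity.

Let $0\le\chi\le1$ be a Lipschitz function with compact support in an open set $V$, and let $\Psi\in\BV(U_j\cap V)$ satisfy $|\Psi-u|\le\eps$. Comparing $\Phi_j$ with $\chi\Psi+(1-\chi)\Phi_j$ gives
\[
\int_{U_j}\chi\,d|D\Phi_j|\le\int_{U_j}\chi\,d|D\Psi|+2\eps\int|\nabla\chi| .
\]
For $r<r_*/2$, take $V=B(x,2r)$, and take $\Psi$ from the hypothesis for $\cR(x,2r,s)$ with $s$ small. We get
\[
|D\Phi_j|(U_j\cap B(x,r))\lesssim\Gamma r^n .
\]
Taking $V=\interior2I$ and $\Psi=u$, we get $|D\Phi_j|(U_j\cap I)\lesssim\ell(I)^n$ for every cube, by Caccioppoli's inequality. If $d<\infty$, then $\Omega$ is covered by $O(1)$ balls of radius $r_*/4$ centered on $\pom$, together with cubes of side length $\gtrsim d$. By \eqref{eq:large}, the last display therefore holds for all $r>0$. A subsequence of $(\Phi_j)$ converges in $L^1_{\rm loc}$ to a function $\Phi_0$ with $|\Phi_0-u|\le\eps$ and $\|D\Phi_0\|_{\cC}\lesssim\Gamma$.

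It remains to smooth $\Phi_0$. Let $\xi=c\eps^{1/\alpha}$, with $c$ so small that $u$ oscillates by at most $\eps$ on each ball $V_X=B(X,10\xi\delta(X))$. Cover $\Omega$ by balls $B_i=B(X_i,\xi\delta(X_i))$ whose doubles have bounded overlap. Take a smooth partition of unity $(\phi_i)$ subordinate to $(2B_i)$, with $|\nabla\phi_i|\lesssim1/(\xi\delta)$. Put $\Phi=\sum_i\phi_i\fint_{B_i}\Phi_0$.

If $X\in2B_i$, then $B_i\subset V_X$. So $|\Phi-u|\le2\eps$, and by Poincar\'e's inequality
\[
|\nabla\Phi(X)|\lesssim\frac1{\xi\delta(X)}\fint_{V_X}\Big|\Phi_0-\fint_{V_X}\Phi_0\Big|\lesssim\min\Big\{\frac{\eps}{\xi\delta(X)},\ \frac{|D\Phi_0|(V_X)}{|V_X|}\Big\}.
\]
The first bound is the pointwise estimate. The second and Fubini's theorem give $\int_{B(x,r)\cap\Omega}|\nabla\Phi|\lesssim|D\Phi_0|(B(x,2r)\cap\Omega)$, with a constant independent of $\xi$.
\end{proof}

\subsection{Construction of $\eps$-approximators}

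\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\|u\|_\infty=1$. Let $\cR=\cR(x,r,s)$ with $r<r_*$. Apply Lemma \ref{lem:step} to $\cR$ and $(u+1)/2$ in the ball $B(x,3r)$. Then apply it to each of $\cR^\pm$, with the corresponding affine normalization of $u$, and continue in this way.

After $j$ steps, $\cR$ is partitioned into $2^j$ families $\cR_w$ and a family $\cE$ of discarded cubes. On each $\bigcup\cR_w$, the values of $u$ lie in an interval of length $2(1-\kappa)^j$. By \eqref{eq:R0} and induction,
\[
m(\cE)+\sum_wm(\partial\cR_w)\le C^{j+1}r^n .
\]
Take the least $j$ with $(1-\kappa)^j\le\eps/2$. Let $\Psi$ be the midpoint of the corresponding interval on each $\bigcup\cR_w$, and let $\Psi=u$ on $\bigcup\cE$. Then $|\Psi-u|\le\eps/2$.

By Caccioppoli's inequality, $\int_I|\nabla u|\lesssim\ell(I)^n$. So \eqref{eq:jump}, with $\cJ=\cE\cup\bigcup_w\partial\cR_w$, shows that the total variation of $\Psi$ is $\lesssim C^{j}r^n\lesssim\eps^{-p}r^n$, where $p$ is structural. We may assume that $p\ge1/\alpha$. Lemma \ref{lem:global}, applied with $\eps/2$, completes the proof.
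\end{proof}

\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

As in \cite{KKPT,GMT,AGMT,Ga2}, we build a solution that oscillates near each point $X_j$. To reach every $\eps<1$, we make the oscillation almost as large as possible. For $X\in\Omega$, let $\hat x\in\pom$ be a nearest point.

\begin{lemma}\label{lem:smallball}
For each $\beta>0$ there is $\tau\in(0,1)$, depending only on $\beta$, $n$, $c_0$ and ellipticity, such that $\omega^X(B(\hat x,\tau\delta(X)))\le\beta$ whenever $\delta(X)<d$.
\end{lemma}

\begin{proof}
Let $v(Y)=\omega^Y(B(\hat x,\tau\delta(X)))$, extended by zero outside $\Omega$. It is a continuous subsolution in $\{|Y-\hat x|>\tau\delta(X)\}$. For $t>\tau\delta(X)$, let $\mu(t)=\sup_{|Y-\hat x|\ge t}v(Y)$. By the maximum principle, $\mu(t)$ is the maximum of $v$ on the sphere $S_t=\partial B(\hat x,t)$. (If $\Omega$ is unbounded, apply the principle in $\Omega\cap\{|Y|<R\}$ and let $R\to\infty$.)

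Let $\rho\le\delta(X)$. By the capacity density condition, $\overline{B(\hat x,\rho)}\setminus\Omega$ is not contained in $\overline{B(\hat x,c_1\rho)}$, where $c_1=c_1(n,c_0)>0$. So $S_t$ meets $\ree\setminus\Omega$ for some $t\in[c_1\rho,\rho]$. It also meets the segment $(\hat x,X]\subset\Omega$. Being connected, it contains a point $y\in\pom$.

Suppose that $c_1\rho/2>\tau\delta(X)$. Then $\mu(t/2)-v$ is a nonnegative supersolution in $\{|Y-\hat x|>t/2\}$. By Lemma \ref{lem:decay}, it is at least $\mu(t/2)/2$ on $B(y,ct)$. By the weak Harnack inequality along a chain of balls, it is at least $c_2\mu(t/2)$ on $S_t$. Hence
\[
\mu(\rho)\le(1-c_2)\,\mu(c_1\rho/2).
\]
Iterating from $\rho=\delta(X)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Let $\beta=(1-\eps)/10$, and take $\tau$ from Lemma \ref{lem:smallball}. Let $X_j\in B(x,r)$ and $E_j$ be as in Definition \ref{def:G}, with $\beta_0\le\beta$ to be chosen. By Remark \ref{rem:G} we may assume that $\delta_j:=\delta(X_j)<d$.

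Put $\Delta_j=B(\hat x_j,\tau\delta_j)\cap\pom$ and $X_j'=\hat x_j+\tau'(X_j-\hat x_j)$. By Lemma \ref{lem:decay}, we can fix $\tau'$ so small that $\omega^{X_j'}(\Delta_j)\ge1-\beta$. Harnack's inequality along $[X_j,X_j']$ gives $1-\omega^{X_j'}(E_j)\le C_{\tau'}\beta_0$. We choose $\beta_0$ so that this is at most $\beta$.

Let $F=\bigcup_j(E_j\cap\Delta_j)$ and $u(X)=2\omega^X(F)-1$, so that $|u|\le1$. Since the $E_j$ are disjoint, $E_j\cap\Delta_j\subset F\subset\Delta_j\cup(\pom\setminus E_j)$. Therefore
\[
u(X_j)\le-1+4\beta,\qquad u(X_j')\ge1-4\beta .
\]
By H\"older continuity there is $c\in(0,\tau'/2)$, independent of $j$, such that
\begin{equation}\label{eq:twoballs}
u\le-1+5\beta\ \text{ on }B(X_j,c\delta_j),\qquad u\ge1-5\beta\ \text{ on }B(X_j',c\delta_j).
\end{equation}
Let $V_j$ be the convex hull of these two balls. Then $V_j\subset\Omega\cap B(x,3r)$, and $\delta\approx\delta_j$ on $V_j$. By Remark \ref{rem:G}, the sets $V_j$ have bounded overlap.

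Let $\Phi$ be an $\eps$-approximator of $u$. Its averages over the two balls differ by at least $2(1-5\beta-\eps)=1-\eps$. Poincar\'e's inequality on $V_j$ gives $|D\Phi|(V_j)\gtrsim\delta_j^n$. Summing over $j$, we obtain $\sum_j\delta_j^n\lesssim C_\eps r^n$.
\end{proof}

\section{Proof of Theorem \ref{thm:CME}}\label{sec:CME}

Assume \eqref{eq:CME}. Carry out the last construction with $\beta=1/20$. By \eqref{eq:twoballs} and Poincar\'e's inequality, $\int_{V_j}|\nabla u|^2\delta\gtrsim\delta_j^n$. Summing over $j$ proves (G). So Proposition \ref{prop:key} and Lemma \ref{lem:global} are available.

We will verify \eqref{eq:hyp} by Green's formula in a subdomain, as in \cite{DJK} and \cite[Section 3]{BPTT}. We need the usual upper bound for the Green function. We prove an averaged version, which is valid also for $n=1$.

\begin{lemma}\label{lem:green}
Let $O$ be admissible, let $P$ be a cube with $\interior P\subset O$, and put $P'=\frac12P$. Let $g\in W^{1,2}_0(O)$ satisfy $\int A\nabla\varphi\cdot\nabla g=\fint_{P'}\varphi$ for all $\varphi\in W_0^{1,2}(O)$, and extend $g$ by zero. Then
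\[
0\le g\lesssim\ell(I)^{1-n}h_I(X_P)\qquad\text{on every small cube }I .
\]
\end{lemma}

\begin{proof}
Let $w\in W_0^{1,2}(O)$ solve $Lw=1_{2I}$ in $O$. Extended by zero, $w$ is continuous and nonnegative, and $Lw\le1$ in $\ree$. Put $\mu=\max_{2I}w$. By the maximum principle in $O\setminus2I$ and \eqref{eq:hit}, we have $w\le\mu$ and $w\le2\mu h_I$.

Let $z\in W_0^{1,2}(B_I)$ solve $Lz=1$, so that $0\le z\lesssim\ell(I)^2$. Lemma \ref{lem:decay}, applied to $(w-z)^+$, gives $w\le z+\theta\mu$ on $2I$. Hence $\mu\lesssim\ell(I)^2$. By Harnack's inequality,
\[
\int_{2I}g=\int A\nabla w\cdot\nabla g=\fint_{P'}w\lesssim\ell(I)^2h_I(X_P).
\]
Finally, $g\ge0$ and $L^*g\le1_{P'}/|P'|$ in $\ree$. Local boundedness gives
\[
\sup_Ig\lesssim\fint_{2I}g+\ell(I)^2|P'|^{-1}\sup_{2I}1_{P'} .
\]
The last term vanishes unless $2I$ meets $P'$. In that case $\ell(I)\approx\ell(P)$ and $h_I(X_P)\gtrsim1$.
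\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CME}]
Let $\|u\|_\infty=1$, and let $\cR=\cR(x,r,s)$ with $r<r_*$. Let $\gamma$ be a small structural multiple of $\eps$, fixed in Step 2. Following \cite{Ga1,HMM,BPTT}, call a cube \emph{red} if $\osc_Iu>\gamma$. By local boundedness and Poincar\'e's inequality, a red cube satisfies
\begin{equation}\label{eq:red}
\gamma^2\ell(I)^n\lesssim\int_{2I}|\nabla u|^2\delta .
\end{equation}
Let $k(I)$ be an integer nearest to $u(X_I)/\gamma$. For $k\in\mathbb Z$ and a large structural constant $b>5$, put
\[
D_k=\{|u-k\gamma|<b\gamma\},\qquad\cF_k=\{I\in\cR:\ I\text{ is not red},\ |k-k(I)|\le3\}.
\]
On the cubes of $\cF_k$ we have $|u-k\gamma|\le5\gamma$. Only $O(1/\gamma)$ of the families $\cF_k$ are nonempty.

\smallskip
\emph{Step 1: enclosing each $\cF_k$.} Define $\psi$ by $\psi(0)=\psi'(0)=0$ and $\psi''(t)=3(1-|t|)^+$. Then $0\le\psi(t)\le\frac32t^2$, and $\psi(t)\ge1$ for $|t|\ge1$. Let $\tilde u=(u-k\gamma)/(b\gamma)$.

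Take $P\in\cF_k$ and an admissible $O$ with $\interior P\subset O\subset B_P$. Put $V(X)=\int\psi(\tilde u)\,d\omega_O^X$. Then $V-\psi(\tilde u)\in W_0^{1,2}(O)$ and $LV=0$. With $g$ as in Lemma \ref{lem:green},
\[
\fint_{P'}\big(V-\psi(\tilde u)\big)=-\int\psi'(\tilde u)A\nabla\tilde u\cdot\nabla g=\int\psi''(\tilde u)\,(A\nabla\tilde u\cdot\nabla\tilde u)\,g .
\]
The second equality comes from testing $L\tilde u=0$ with $\psi'(\tilde u)g$. By Harnack's inequality and Lemma \ref{lem:green},
\begin{align*}
\omega_O^{X_P}(\partial O\setminus D_k)&\le V(X_P)\le C\fint_{P'}V\\
&\le\frac C{b^2}+\frac{C}{\gamma^{2}}\sum_{I\cap O\ne\emptyset}h_I(X_P)\,\ell(I)^{1-n}\int_{I\cap D_k}|\nabla u|^2 .
\end{align*}
Fix $b$ with $C/b^2\le\theta$. Since $B_P\subset B(x,2Mr)$, \eqref{eq:hyp} holds with
\[
a_I=C\gamma^{-2}\ell(I)^{1-n}\int_{I\cap D_k}|\nabla u|^2
\]
for the cubes meeting $B(x,2Mr)$, and $a_I=0$ for the others.

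Let $\cU_k\supset\cF_k$ be given by Proposition \ref{prop:key}, with $\cU_k=\emptyset$ if $\cF_k=\emptyset$. The sets $D_k$ have bounded overlap, so \eqref{eq:CME} gives
\begin{equation}\label{eq:sumU}
\sum_km(\partial\cU_k)\lesssim\gamma^{-1}r^n+\gamma^{-2}\int_{B(x,3Mr)\cap\Omega}|\nabla u|^2\delta\lesssim\gamma^{-2}r^n .
\end{equation}

\smallskip
\emph{Step 2: the approximator.} Let $\cE$ be the family of cubes in $\cR$ that are $\Lambda_0$-close to a red cube. By \eqref{eq:red} and \eqref{eq:CME}, $m(\cE)\lesssim\gamma^{-2}r^n$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:onE}
\sum_{I\in\cE}\int_I|\nabla u|\lesssim m(\cE)^{1/2}\Big(\int_{B(x,3r)\cap\Omega}|\nabla u|^2\delta\Big)^{1/2}\lesssim\gamma^{-1}r^n .
\end{equation}

Let $I\in\cR\setminus\cE$. None of the $O(1)$ cubes $\Lambda_0$-close to $I$ is red, so each of them meets $O(1)$ of the sets $D_k$. By Proposition \ref{prop:key}(a), $I$ belongs to at most $N_0$ of the families $\cU_k$, where $N_0$ is structural and independent of $\gamma$. Define
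\[
k^*(I)=\min\{k\ge k(I):\ I\notin\cU_k\}\le k(I)+N_0 .
\]
Put $\Psi=\gamma k^*(I)$ on each $I\in\cR\setminus\cE$, and $\Psi=u$ on $\bigcup\cE$. Then $|\Psi-u|\le(N_0+2)\gamma$. We choose $\gamma$ so that this equals $\eps/2$.

Let $I,J\in\cR\setminus\cE$ be touching cubes that lie in no $\partial\cU_k$. Then they belong to the same families $\cU_k$. Neither is red, so $|k(I)-k(J)|\le3$. Hence both belong to $\cF_k\subset\cU_k$ for every $k$ between $k(I)$ and $k(J)$. It follows that $k^*(I)=k^*(J)$.

We may therefore apply \eqref{eq:jump} with $\cJ=\cE\cup\bigcup_k\partial\cU_k$. By \eqref{eq:sumU} and \eqref{eq:onE}, the total variation of $\Psi$ is
\[
\lesssim\gamma^{-1}r^n+\eps\gamma^{-2}r^n\lesssim\eps^{-1}r^n .
\]
Lemma \ref{lem:global}, applied with $\eps/2$, completes the proof.
\end{proof}

\section{Two examples}\label{sec:examples}

\subsection{The order $1/\eps$ is optimal}

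Let $\Omega=\{(x,t):\ x\in\mathbb R^n,\ t>0\}$ and $L=-\Delta$. We use the Salem--Zygmund form of the Riesz product. Let $u$ be the Poisson extension of
\[
f(x)=\operatorname{Im}\prod_{k=1}^N\big(1+iN^{-1/2}\cos(3^kx_1)\big).
\]
Then $|u|\le(1+1/N)^{N/2}<2$. Balanced ternary expansions are unique, so the coefficient of $\cos(3^kx_1)$ in $f$ is $N^{-1/2}$.

Let $\eps=N^{-1/2}/40$, and let $\Phi$ be a smooth function with $|\Phi-u|\le\eps\|u\|_\infty$. For $1\le k\le N$ and $0<t\le3^{-k}$,
\[
\int_0^{2\pi}\Phi\cos(3^kx_1)\,dx_1\ge\frac\pi eN^{-1/2}-4\pi\eps\ge\frac12N^{-1/2}.
\]
Integrating by parts gives $\int_0^{2\pi}|\partial_1\Phi|\,dx_1\ge\frac123^kN^{-1/2}$. Now integrate over $3^{-k-1}<t<3^{-k}$ and $(x_2,\dots,x_n)\in[0,1]^{n-1}$, and sum over $k$. We obtain $\|\nabla\Phi\|_{\cC}\gtrsim N^{1/2}\gtrsim\eps^{-1}\|u\|_\infty$.

\subsection{The capacity density condition cannot be dropped from Theorem \ref{thm:CME}}\label{sec:noCDC}

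Let $\Omega_0\subset\mathbb R^2$ be the complement of the four-corner Cantor set, and let $\delta_0=\dist(\cdot,\pom_0)$. This is a corkscrew domain whose boundary is Ahlfors regular and not uniformly rectifiable. By \cite[Theorem 1.1]{GMT}, there is an $\eps$ for which bounded harmonic functions in $\Omega_0$ are not $\eps$-approximable.

Choose a set $S\subset\{0<\delta_0\le1\}$, with no accumulation point in $\Omega_0$, such that $\dist(X,S)\le\delta_0(X)^2$ whenever $0<\delta_0(X)\le1$. Put $\Omega=\Omega_0\setminus S$. A bounded harmonic function $u$ in $\Omega$ extends harmonically to $\Omega_0$. Hence
\[
|\nabla u|^2\delta\lesssim\|u\|_\infty^2\,\delta/\delta_0^2\le\|u\|_\infty^2\min(1,1/\delta_0),
\]
and \eqref{eq:CME} holds in $\Omega$. On the other hand, isolated points are removable for bounded functions of bounded variation in the plane. So an $\eps$-approximator in $\Omega$ is also one in $\Omega_0$. Thus bounded harmonic functions in $\Omega$ are not $\eps$-approximable.

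\end{document}
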